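\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tf}{\textsc{f}}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
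\newcommand{\gL}{\Lambda}

\title[Critical behavior of the pinned free field]{Critical behavior of the pinned lattice free field\\ for arbitrary disorder and in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Gaussian free field on $\bbZ^d$ pinned on a quenched IID substrate, at distance $h\searrow 0$ from its localization transition. For $d\ge 3$ we prove that the free energy is asymptotic to the value of an explicit one site variational problem whenever the annealed model is defined. The critical exponent is therefore $2$ if the Boltzmann weights of the substrate have finite variance, and $\alpha/(\alpha-1)$ if they have tail index $\alpha\in(1,2)$. The sharp behavior was previously known when the disorder has all exponential moments. For $d=2$ we prove that the free energy is $\exp(-h^{-1+o(1)})$, where the known bounds were $\exp(-h^{-20})$ and $\exp(-|\log h|^{3/2})$. Both results confirm predictions of Lacoin.
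\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Harris criterion \cite{Harris} predicts whether impurities change the critical behavior of a system. When they do, disorder is called {\sl relevant}, and the criterion does not tell what the new behavior is. There are few models for which this behavior can be computed, and fewer for which one knows how it depends on the law of the disorder and on the dimension.

One such model is the lattice Gaussian free field which receives a random reward or penalty at each site where its height is close to zero. Its disordered version was first studied by Coquille and Mi{\l}o\'s \cite{CM}. Giacomin and Lacoin \cite{GL} located the critical point for $d\ge 3$ and showed that Gaussian disorder turns the first order transition of the pure model into a quadratic one. They later obtained the sharp constant, for disorder with all exponential moments \cite{GL2}. For $d=2$, Lacoin \cite{L} located the critical point and showed that the transition is of infinite order.

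Two predictions on the free energy are made in \cite{L}. The first is that for $d\ge3$ the quadratic behavior needs only a second moment of the Boltzmann weights, and that without it the exponent depends on their tail. The second is that for $d=2$ the free energy vanishes like $\exp(-h^{-1+o(1)})$. We prove both.

\begin{enumerate}
\item For $d\ge 3$ the free energy is equivalent to that of a model with independent contacts of optimal density. No moment or regularity assumption is needed beyond those which define the model. Every exponent in $[2,\infty)$ occurs for some disorder law, and so do transitions of infinite order.
\item For $d=2$ we prove matching upper and lower bounds on the exponent of the essential singularity.
\end{enumerate}

\section{Model and results}

\subsection{The disordered model}
Let $\gL_N=\{0,\dots,N\}^d$, $\mathring\gL_N=\{1,\dots,N-1\}^d$ and $\partial\gL_N=\gL_N\setminus\mathring\gL_N$. We write $\cE(f)=\sum(f_x-f_y)^2$, each nearest neighbor edge being counted once. The free field $\bP_N^{\hat\phi}$ is equal to $\hat\phi$ on $\partial\gL_N$ and has density proportional to $\exp(-\cE(\phi)/2)$. We write $\bP_N^u$ if $\hat\phi\equiv u$, and $\bP_N$ if $u=0$. A site $x$ is a {\sl contact} if $\gd_x:=\ind_{[-1,1]}(\phi_x)$ equals one.

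The disorder $(\go_x)_{x\in\bbZ^d}$, of law $\bbP$, is IID, integrable, centered and not constant. We fix $\gb>0$ such that
\begin{equation}\label{eq:hyp}
\gl(\gb):=\log\bbE[e^{\gb\go_0}]<\infty ,
\end{equation}
and we set
\[
\xi_x:=e^{\gb\go_x-\gl(\gb)},\qquad Y_x:=e^h\xi_x-1 .
\]
Thus $\bbE\xi=1$. The partition function and the free energy are
\begin{equation}
Z^{\hat\phi}_N:=\bE_N^{\hat\phi}\Big[e^{\sum_{x\in\mathring\gL_N}(\gb\go_x-\gl(\gb)+h)\gd_x}\Big]
=\bE_N^{\hat\phi}\prod_{x\in\mathring\gL_N}(1+Y_x\gd_x),\qquad
\tf(\gb,h):=\lim_{N\to\infty}\frac{\bbE\log Z^0_N}{N^d}.
\end{equation}
The limit exists \cite{CM} and vanishes for $h\le0$ \cite[Section 2]{GL}. We use the following result on boundary conditions.

\begin{proposition}[{\cite[Propositions 4.1 and 4.2]{GL}}]\label{th:bc}
For every $u\in\mathbb R$ we have $N^{-d}\bbE\log Z_N^u\to\tf(\gb,h)$. If $d\ge3$ and $\hat\phi$ is an infinite volume free field of mean $u$, independent of $\go$, then the expectation of $N^{-d}\log Z_N^{\hat\phi}$ also tends to $\tf(\gb,h)$.
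\end{proposition}

These facts are stated in \cite{GL} under stronger moment assumptions. They extend to our setting by truncation, since replacing the site potential $V$ by $V'$ changes $N^{-d}\bbE\log Z_N^{\hat\phi}$ by at most $\bbE|V-V'|$.

\subsection{Earlier results}
Let $d\ge3$ and let $h>0$ be small. By \cite[Theorem 2.2]{GL}, $h^{66d}\le\tf(\gb,h)\le Ch^2$ in the range of $\gb$ where $\gl(2\gb)$ and $\gl(-\gb)$ are finite, and $\tf(\gb,h)\ge ch^2$ for Gaussian $\go$. If $\gl(t)<\infty$ for every real $t$, it is shown in \cite{GL2} that $\tf(\gb,h)\sim h^2/(2\Var\xi)$. For $d=2$, assuming that $\gl$ is finite at $2\gb$ and near zero, it is shown in \cite{L} that
\begin{equation}
\exp(-h^{-20})\le\tf(\gb,h)\le\exp(-|\log h|^{3/2}).
\end{equation}
Weights without a second moment were studied for one dimensional pinning in \cite{LS}.

\subsection{The main results}
Define
\begin{equation}
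\psi(q):=\bbE\log(1+qY)\quad\text{for }q\in[0,1],\qquad \Phi(h):=\max_{q\in[0,1]}\psi(q).
\end{equation}
Here $\psi(q)$ is the free energy of IID contacts of density $q$. Since $\psi'(0)=e^h-1$, we have $\Phi(h)>0$ for $h>0$.

\begin{theorem}\label{th:main}
Let $d\ge3$ and assume only \eqref{eq:hyp}. For all sufficiently small $h>0$,
\begin{equation}
\Phi(h)-\Phi(h)^{1+\frac1{40}}\le\tf(\gb,h)\le\Phi(h).
\end{equation}
In particular the critical point is $0$, and $\tf(\gb,h)\sim\Phi(h)$ as $h\searrow0$.
\end{theorem}

\begin{cor}\label{th:cor}
Let $d\ge3$ and $h\searrow0$.
\begin{itemize}
\item[(i)] If $\gl(2\gb)<\infty$, then $\tf(\gb,h)\sim h^2/(2\Var\xi)$. If $\gl(2\gb)=\infty$, then $\tf(\gb,h)=o(h^2)$.
\item[(ii)] If $\bbP(\xi>t)\sim At^{-\alpha}$ as $t\to\infty$, with $A>0$ and $\alpha\in(1,2)$, then
\[
\tf(\gb,h)\sim\frac{\alpha-1}{\alpha}\Big(\frac{|\sin\pi\alpha|}{\pi\alpha A}\Big)^{\frac1{\alpha-1}}h^{\frac\alpha{\alpha-1}} .
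\]
\end{itemize}
\end{cor}

For example, if $\go+1$ is a standard exponential variable, the model is defined for $\gb\in(0,1)$ and its critical exponent is $\max(2,1/(1-\gb))$.

\begin{theorem}\label{th:2d}
Let $d=2$ and assume $\bbE[\xi\log\xi]<\infty$. There is a constant $C$ such that, for every $\gep>0$ and all sufficiently small $h>0$,
\begin{equation}
\exp\big(-Ch^{-1}|\log h|^2\big)\le\tf(\gb,h)\le\exp\big(-h^{-1+\gep}\big).
\end{equation}
The upper bound requires only \eqref{eq:hyp}.
\end{theorem}

The moment assumption holds as soon as $\gl(\gb')<\infty$ for some $\gb'>\gb$. It cannot be dropped from the lower bound, see Remark \ref{rem:log}. We have not optimized the exponent $1/40$ in Theorem \ref{th:main}, and for $d=2$ we do not identify the factor $h^{o(1)}$.

\subsection{Sketch of proofs and structure of the paper}

\subsubsection{On dimension $d\ge3$}
The bound $\tf\le\Phi$ is due to \cite{GL2}. We recall it in Section \ref{sec:one}. For the lower bound, in Section \ref{sec:lb}, we follow \cite{GL,GL2} in lifting the field to the height which gives the optimal contact density. We then replace their second moment estimates by a coupling. The field is sampled first. The disorder is sampled afterwards, site by site, as a noisy observation of the contacts, with the noise tuned so that $\go$ is exactly IID. This is in the spirit of posterior matching in feedback communication \cite{SF}. It remains to show that the past disorder says little about the next contact. Since $\phi$ is still a free field, this can be done in a small box by revealing the field outside it.

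\subsubsection{On dimension two}
The lower bound is proved in Section \ref{sec:2lb}. As in \cite{GL,L}, we confine the field with a small mass. A box of side $L$ can hold $c\log L$ contacts without feeling the disorder, and we produce them at a cost of order $(\log\log L)^2$.

The upper bound is proved in Section \ref{sec:2ub}. A change of measure on the disorder, of the type used in \cite{DGLT,L}, penalizes boxes containing $k$ small dense clusters of contacts, at a cost $e^{-k}$. The new step is to show that this penalty outweighs the reward $h$ when $h\le k^{-1-o(1)}$. It rests on an explicit supersolution which is propagated through all scales.

\subsection{Some facts about the free field}
Constants $c,C$ may depend on $d$, $\gb$ and the law of $\go$, but not on $h$ or $N$. We write $\cN$ for a standard Gaussian variable. We refer to \cite{LL} for the random walk estimates below.

Given $\phi$ outside a finite set $K$, the field in $K$ is the harmonic extension $H_K$ plus an independent centered field whose covariance is the Dirichlet Green function $G_K$. We call this conditional law $\bP_K^\phi$. If $f$ vanishes outside $K$, the Cameron--Martin formula and the Cauchy--Schwarz inequality give
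\begin{equation}\label{eq:CM}
\bP_K^\phi(A)\ge e^{-\cE(f)}\,\bP_K^\phi(\phi+f\in A)^2 .
\end{equation}

For $d\ge3$, let $G$ be the infinite volume covariance and $\sigma^2=G(0,0)$. Then $G_K\le G$,
\begin{equation}\label{eq:G3}
\Var H_K(x)\le C\dist(x,K^c)^{2-d},\qquad G(x,y)\le\tfrac25\sigma^2\quad\text{for }x\ne y .
\end{equation}
The last bound holds because the return probability of the simple random walk is less than $2/5$ for every $d\ge3$ \cite[Section 5.9]{Finch}.

For $d=2$ we set $g=1/(2\pi)$ and $\kappa=2\sqrt g$. An {\sl $R$-box} $B$ is a translate of $\gL_R$. Its center is $x_B$, and $\theta B$ is the concentric square of side $\theta R$. We write $H_B$, $G_B$ and $\bP^H$ for the objects above with $K=\mathring B$ and $H_B=H$. We have
\begin{equation}\label{eq:G2}
G_B(x,x)=g\log\dist(x,\partial B)+O(1)\qquad\text{for }x\in\mathring B .
\end{equation}
Bramson and Zeitouni \cite[Theorems 1.1 and 1.2]{BZ} show that $\max\phi-\kappa\log L+\frac34\sqrt g\log\log L$ is tight under $\bP_L$. In particular
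\begin{equation}\label{eq:BZ}
\lim_{L\to\infty}\bP_L\big(\max\phi\ge\kappa\log L-\log\log L\big)=1 .
\end{equation}
We also use the elementary inequality
\begin{equation}\label{eq:rev}
P(X\ge EX/2)\ge EX/2\qquad\text{if }0\le X\le1 .
\end{equation}

\section{The one site problem: upper bound on the free energy}\label{sec:one}

\begin{proposition}[\cite{GL2}]\label{th:ub}
In every dimension, $\tf(\gb,h)\le\Phi(h)$.
\end{proposition}

\begin{proof}
Insert the factors $1+Y_x\gd_x$ in the partition function one at a time. Inserting the factor at $x$ multiplies the partition function by $1+q_xY_x$, where $q_x\in[0,1]$ depends only on the disorder at earlier sites. Hence $\bbE\log(1+q_xY_x)=\bbE\psi(q_x)\le\Phi(h)$.
\end{proof}

The function $\psi$ is strictly concave. Let $p=p(h)>0$ be its maximizer. For $h=0$ we have $\psi<0$ on $(0,1]$, and $\psi$ is $1$-Lipschitz in $h$. Thus $p\to0$ as $h\searrow0$, and $\psi'(p)=0$ for small $h$. We set
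\[
s:=\Phi(h)/p^2,\qquad\vartheta(t):=\min(st^2,|t|),\qquad\bar\xi:=\min(\xi,1/p).
\]

\begin{lemma}\label{th:one}
Fix $b\in(0,1)$. For small $h>0$ we have
\begin{gather}
\bbE[\bar\xi^2]\le Cs,\qquad p^2\le C\Phi(h),\qquad\bbP(\xi>1/p)\le C\Phi(h),\label{eq:one1}\\
\Phi(h)-\psi(q)\le C\vartheta(q-p)\qquad\text{for }q\in[0,b].\label{eq:one2}
\end{gather}
\end{lemma}

\begin{proof}
We have $|\psi''(q)|=\bbE[Y^2/(1+qY)^2]$. If $q\le q'\le b$, then $1+q'Y\ge(1-b)(1+qY)$, so $|\psi''(q')|\le C|\psi''(q)|$. Since $\psi(0)=\psi'(p)=0$,
\[
\Phi(h)=\int_0^pq|\psi''(q)|\,\dd q\ge cp^2|\psi''(p/2)| .
\]
Therefore $|\psi''|\le Cs$ on $[p/2,b]$, and $\Phi(h)-\psi(q)\le Cs(q-p)^2$ on this interval. The same bound holds for $q\le p/2$, where $\psi(q)\ge0$. As $|\psi'|\le\bbE|Y|/(1-b)$ on $[0,b]$, \eqref{eq:one2} follows.

Next, $|\psi''(p)|\ge\bbE[Y_-^2]+\frac14\bbE[\min(Y_+,1/p)^2]$, and $\bbE[Y_-^2]\ge c$ for small $h$. Since $\xi\le1+Y_+$, this gives $s\ge c$ and $\bbE[\bar\xi^2]\le Cs$, which imply \eqref{eq:one1}.
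\end{proof}

\begin{proof}[Proof of Corollary \ref{th:cor}, given Theorem \ref{th:main}]
As $(q,h)\to(0,0)$ we have $|\psi''(q)|\to\Var\xi\in(0,\infty]$, by dominated convergence or by Fatou's lemma. Since $\psi'(0)\sim h$, this gives (i). In case (ii), in the same limit,
\[
q(e^h-1)-\psi(q)=O(q^2)+\int_0^\infty\frac t{1+t}\,\bbP(qY>t)\,\dd t\sim Aq^\alpha\int_0^\infty\frac{t^{1-\alpha}}{1+t}\,\dd t=\frac{\pi A}{|\sin\pi\alpha|}\,q^\alpha ,
\]
and it remains to maximize over $q$.
\end{proof}

\begin{rem}\label{rem:log}
We have $0=\psi'(p)\le\bbE Y-\frac12\bbE[Y;Y\ge1/p]$ and $\Phi(h)\le p(e^h-1)$. Hence if $\bbE[\xi;\xi>t]\ge c(\log t)^{-a}$ for large $t$, then $\tf(\gb,h)\le\exp(-c'h^{-1/a})$. For $d\ge3$ this gives transitions of infinite order. For $a<1$ it shows that the lower bound of Theorem \ref{th:2d} can fail under \eqref{eq:hyp} alone.
\end{rem}

\section{The lower bound on the free energy for $d\ge3$}\label{sec:lb}

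Throughout this section $h$ is small. Let $\phi$ be the infinite volume field whose mean $u>0$ is such that a site is a contact with probability $p$. Then $u^2/(2\sigma^2)\sim\log(1/p)$.

\subsection{Sampling the disorder after the field}
For $q\in[0,1]$ set
\[
\pi_q:=\frac{q(1+Y)}{1+qY}\in[0,1],\qquad m(q):=\bbE\pi_q=q+q(1-q)\psi'(q).
\]
The map $m$ is an increasing bijection of $[0,1]$, and
\begin{equation}\label{eq:m}
m(p)=p,\qquad m'(q)=\bbE\frac{1+Y}{(1+qY)^2}\ge\bbE\min\Big(1+Y,\frac1{1+Y}\Big)\ge c .
\end{equation}
Order the sites of $\mathring\gL_N$. We define a joint law $P$ of $(\phi,\go)$ recursively. Let $\cG_x$ be generated by $\phi|_{\partial\gL_N}$ and $(\go_y)_{y<x}$, and set
\[
p_x:=P(\gd_x=1\,|\,\cG_x),\qquad q_x:=m^{-1}(p_x).
\]
Given $\phi$ and $(\go_y)_{y<x}$, the variable $\go_x$ is sampled with the following density with respect to its original law:
\begin{equation}\label{eq:w}
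w_x:=\gd_x\frac{\pi_{q_x}(\go_x)}{p_x}+(1-\gd_x)\frac{1-\pi_{q_x}(\go_x)}{1-p_x}
=\frac{1+Y_x\gd_x}{1+q_xY_x}\Big(\frac{q_x}{p_x}\Big)^{\gd_x}\Big(\frac{1-q_x}{1-p_x}\Big)^{1-\gd_x}.
\end{equation}
Averaging over $\gd_x$ given $\cG_x$ gives the density $1$. Hence under $P$ the disorder has law $\bbP$ and is independent of $\phi|_{\partial\gL_N}$, and $\go_x$ is independent of $\cG_x$. The law of $\phi$ is unchanged, so $Ep_x=p$.

For $x\in K\subset\mathring\gL_N$, let $\cG_{x,K}$ be generated by $\cG_x$ and $\phi|_{K^c}$. By \eqref{eq:w},
\begin{equation}\label{eq:post}
P(\dd\phi\,|\,\cG_{x,K})\propto\prod_{y\in K,\,y<x}\eta_y^{\gd_y}\;\bP_K^\phi(\dd\phi),\qquad
\eta_y:=e^h\xi_y\frac{q_y(1-p_y)}{p_y(1-q_y)} .
\end{equation}
For the free field, a site is a contact with probability at most $b_0:=P(|\cN|\le\sqrt{2d})<1$ given all other sites. Taking $K=\{x\}$ in \eqref{eq:post} gives $p_x\le b_0$. Since $m$ increases with $h$, it follows that $q_x\le b$ for some $b<1$ independent of $h$. By \eqref{eq:m} we also have $q_x\le Cp_x$. Therefore
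\begin{equation}\label{eq:eta}
\eta_y\le C\xi_y .
\end{equation}

\begin{lemma}\label{th:var}
We have $E\log Z_N^\phi\ge\sum_{x\in\mathring\gL_N}\big(\Phi(h)-CE\vartheta(p_x-p)\big)$.
\end{lemma}

\begin{proof}
Given $\go$ and the boundary values, the field has density $\prod_xw_x$ with respect to $\bP_N^\phi$. Jensen's inequality and \eqref{eq:w} give
\[
E\log Z_N^\phi\ge\sum_xE\log\frac{1+Y_x\gd_x}{w_x}
=\sum_xE\Big[\psi(q_x)+p_x\log\frac{p_x}{q_x}+(1-p_x)\log\frac{1-p_x}{1-q_x}\Big].
\]
The last two terms form a relative entropy, so their sum is nonnegative. We conclude by \eqref{eq:one2}, since $|q_x-p|\le C|p_x-p|$ by \eqref{eq:m}.
\end{proof}

Theorem \ref{th:main} follows from the next two lemmas. In both, $x$ is at distance more than $1/p$ from $\partial\gL_N$, and $\gep:=10^{-4}$.

\begin{lemma}\label{th:L1}
We have $E|p_x-p|\le p^{1+1/19}$.
\end{lemma}

\begin{lemma}\label{th:tail}
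We have $E[\vartheta(p_x);\,p_x>p^{1-10\gep}]\le Cp^{1/19}\Phi(h)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
For such $x$,
\[
E\vartheta(p_x-p)\le sp^{1-10\gep}E|p_x-p|+E[\vartheta(p_x);\,p_x>p^{1-10\gep}]\le Cp^{\frac1{19}-10\gep}\Phi(h).
\]
For the $O(N^{d-1}/p)$ other sites we use $\vartheta(p_x-p)\le1$. Lemma \ref{th:var} and Proposition \ref{th:bc} give $\tf(\gb,h)\ge(1-Cp^{\frac1{19}-10\gep})\Phi(h)$. This proves the lower bound, because $\frac1{19}-10\gep>\frac1{20}$ and $p\le C\Phi(h)^{1/2}$. The upper bound is Proposition \ref{th:ub}.
\end{proof}

Both lemmas use the following estimate. Let $|S|=n$. By \eqref{eq:G3}, the average of the field over $S$ has variance at most $\sigma^2/c_n$, where
\[
c_n:=\frac n{1+\frac25(n-1)}\le\frac52 .
\]
Hence, for the infinite volume field or under $\bP_K^\phi$, if the mean is at least $(1-\gep)u$ on $S$, then
\begin{equation}\label{eq:multi}
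\text{the probability that all sites of $S$ are contacts is at most }p^{(1-3\gep)c_n}.
\end{equation}

\subsection{Proof of Lemma \ref{th:L1}}
Let $K$ be the cube of radius $L=\lfloor p^{-1/(3d)}\rfloor$ centered at $x$, and let $O$ be the event that $K\setminus\{x\}$ contains a contact. The product in \eqref{eq:post} equals one on $O^c$, so
\[
\hat p:=P(\gd_x=1\,|\,\cG_{x,K})\ge\bP_K^\phi(\gd_x=1,\,O^c)\,P(O^c\,|\,\cG_{x,K}).
\]
Put $a=\bP_K^\phi(\gd_x=1)$. Using $Ep_x=p$ and Jensen's inequality, we get
\begin{equation}\label{eq:L1}
\tfrac12E|p_x-p|=E(p-p_x)_+\le E(p-\hat p)_+\le E|a-p|+P(\gd_x=1,\,O)+pP(O).
\end{equation}
By \eqref{eq:multi} with $c_2=10/7$, the last two terms are at most $CL^dp^{(1-3\gep)10/7}\le p^{1+1/18}$.

For the first term, $Ea=p$, and $Ea^2$ is the probability that two Gaussian variables of mean $u$, variance $\sigma^2$ and correlation $\varrho=\Var H_K(x)/\sigma^2\le CL^{2-d}$ both lie in $[-1,1]$. On $[-1,1]^2$ their joint density is at most $1+C\varrho u^2$ times the product of the marginal densities. Hence
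\[
E|a-p|\le(\Var a)^{1/2}\le Cp\,uL^{1-d/2}\le Cu\,p^{1+1/18},
\]
and the lemma follows from \eqref{eq:L1}.\qed

\subsection{Proof of Lemma \ref{th:tail}}

\subsubsection*{Step 1: a pointwise bound}
Let $J=3/\gep$, and let $K_i$, $0\le i\le J$, be the cube of radius $iL_0$ centered at $x$. For $1\le i\le J$ define
\[
A_i:=\Big\{\prod_{y\in K_i\setminus K_{i-1},\,y<x}(1+\xi_y)\le p^{-\gep}\Big\}\in\cG_x,\qquad
B_i:=\Big\{\min_{K_{i-1}}H_{K_i}\ge(1-\gep)u\Big\}.
\]
By \eqref{eq:G3} we can fix $L_0$, depending only on $d$, so that $P(B_i^c)\le p^3$. The cubes then have bounded size. The events $A_i$ are independent and $P(A_i^c)\le Cp^\gep$ by Markov's inequality, so $P(\bigcap_iA_i^c)\le Cp^3$.

We apply \eqref{eq:post} with $K=K_i$. The normalizing constant is at least the probability of having no contact in $K_i$, which is at least $(1-b_0)^{|K_i|}$. On $A_i$ the sites of $K_i\setminus K_{i-1}$ contribute a factor at most $Cp^{-\gep}$, by \eqref{eq:eta}. For the other sites we use $\eta_y^{\gd_y}\le1+C\xi_y\gd_y$ and expand the product. By \eqref{eq:multi}, on $A_i\cap B_i$ we obtain
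\[
P(\gd_x=1\,|\,\cG_{x,K_i})\le C\sum_Sp^{c_{|S|+1}-9\gep}\prod_{y\in S}\xi_y ,
\]
where $S$ runs over the subsets of $K^-:=\{y\in K_J:y<x\}$. The right side is $\cG_x$-measurable. Let $D\in\cG_x$ be the event that $\xi_y>1/p$ for some $y\in K^-$. Conditioning on $\cG_x$ gives
\begin{equation}\label{eq:point}
p_x\le Cp^{1-9\gep}+C\sum_{S\ne\emptyset}T_S+\rho+p_x\ind_D,\qquad T_S:=p^{c_{|S|+1}-9\gep}\prod_{y\in S}\bar\xi_y ,
\end{equation}
where $\rho:=\ind_{\bigcap_iA_i^c}+\sum_iP(B_i^c\,|\,\cG_x)$ satisfies $E\rho\le Cp^3\le Cp\,\Phi(h)$.

If $p_x>p^{1-10\gep}$, the first term on the right of \eqref{eq:point} is at most $p_x/2$. We have $\vartheta(\sum_1^nt_i)\le n^2\sum_1^n\vartheta(t_i)$ and $\vartheta(t)\le|t|$. It therefore suffices to bound $E\vartheta(T_S)$ and $E[p_x\ind_D]$.

\subsubsection*{Step 2: moderate weights}
Let $n=|S|+1\ge2$. We have $\vartheta(t)\le s^{1/n}|t|^{1+1/n}$. H\"older's inequality, $\bbE\bar\xi\le1$ and \eqref{eq:one1} give $\bbE[\bar\xi^{1+1/n}]\le(Cs)^{1/n}$. Moreover
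\[
\Big(1+\frac1n\Big)c_n=\frac{5(n+1)}{2n+3}\ge\frac{15}7 .
\]
By independence of the $\xi_y$,
\[
E\vartheta(T_S)\le Cs^{\frac1n}s^{\frac{n-1}n}p^{\frac{15}7-18\gep}=Cp^{\frac17-18\gep}\Phi(h).
\]

\subsubsection*{Step 3: large weights}
We have $E[p_x\ind_D]\le\sum_{y\in K^-}P(\gd_x=1,\,\xi_y>1/p)$. On $\{p_y<p/2\}$ we use that $\xi_y$ is independent of $p_y$. On $\{p_y\ge p/2\}$ we use that $w_y\le2\gd_y/p+C$. This gives
\[
P(\gd_x=1,\,\xi_y>1/p)\le\bbP(\xi>1/p)\Big(P(p_y<p/2)+\frac2pE[\gd_x\gd_y]+Cp\Big).
\]
The proof of Lemma \ref{th:L1} applies to $y$ and gives $P(p_y<p/2)\le2p^{1/19}$. By \eqref{eq:multi} and \eqref{eq:one1}, the right side is at most $Cp^{1/19}\Phi(h)$.\qed

\section{The two dimensional case: lower bound}\label{sec:2lb}

Let $L$ be a large multiple of $4$, and set
\[
u=\kappa\log L,\qquad n=\lfloor c_*\log L\rfloor,\qquad T=3\log\log L,
\]
where $c_*\in(0,1)$ is such that $300\,c_*\bbE[\xi\log_+\xi]\le1$. In this section $o(1)$ refers to $L\to\infty$.

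\subsection{Reduction to a finite box}
Let $N$ be a multiple of $L$, and tile $\gL_N$ by $L$-boxes. We call the union of their boundaries the grid. Let $\nu$ be the massive field, whose density with respect to $\bP_N^u$ is proportional to $\exp(-\sum_x(\phi_x-u)^2/(2L^2))$. The Dirichlet eigenvalues of $\gL_N$ satisfy $\gl_{ij}\ge4(i^2+j^2)/N^2$. The function $f(t)=\log(1+t)-t/(1+t)$ is increasing and $O(t^2)$ at zero, so the relative entropy of $\nu$ is
\[
\frac12\sum_{i,j=1}^{N-1}f\Big(\frac1{L^2\gl_{ij}}\Big)\le\int_{\mathbb R_+^2}f\Big(\frac{N^2}{4L^2|z|^2}\Big)\dd z=C\frac{N^2}{L^2}.
\]
Let $Z_B$ be the partition function of the box $B$ with boundary condition $\phi$. Conditioning on the grid and applying the entropy inequality, we get for $h\ge0$
\begin{equation}\label{eq:fv}
\bbE\log Z_N^u\ge\sum_B\nu\big(\bbE\log Z_B\big)-\gl(\gb)\sum_{x\in\text{grid}}\nu(\gd_x)-C\frac{N^2}{L^2}.
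\end{equation}

Fix a box $B$. Let $P$ be the law under which $H=H_B$ is sampled from $\nu$, and then $\phi$ is sampled from $\bP^H$. This is a Gaussian field of mean $u$.

Let $\mathfrak a(z)=g\log(1+|z|)+O(1)$ be the potential kernel. For $y,y'\in\partial B$, the covariance of $\phi_y$ and $\phi_{y'}$ is at most the Green function of mass $1/L$ on $\bbZ^2$, hence at most $g\log L-\mathfrak a(y-y')+C$. If $\varpi_x$ is the harmonic measure of $B$ from $x$, then $\sum_{y'}\varpi_x(y')\mathfrak a(y'-y)=\mathfrak a(x-y)$ for $y\in\partial B$, and $\sum_y\varpi_x(y)\mathfrak a(x-y)=G_B(x,x)$. Therefore
\begin{equation}\label{eq:varH}
\Var\phi_x=\Var H(x)+G_B(x,x)\le g\log L+C,\qquad P(\phi_x\le1)\le\frac{C}{L^2\sqrt{\log L}} .
\end{equation}

Let $\cC$ be the number of contacts in $\mathring B$ and $A=\{n\le\cC\le5n\}$. We say that $H$ is {\sl good} if
\begin{equation}\label{eq:good}
\bE^H\cC\le\tfrac12,\qquad\max_{x\in\mathring B}\bE^H\gd_x\le L^{-1/20},\qquad\bP^H(A)\ge e^{-C_1T^2}.
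\end{equation}

\begin{lemma}\label{th:good}
There is a constant $C_1$ such that $P(H\text{ is good})\ge1/40$ for large $L$, uniformly in $N$ and $B$.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:2d}]
Let $H$ be good, let $S$ be the contact set in $\mathring B$, and put $\xi_S=\prod_{x\in S}\xi_x$. Define
\[
X:=\bE^H\big[\xi_S\ind_{\{\xi_S\le L^{1/30}\}}\,\big|\,A\big].
\]
By Markov's inequality under the size biased law, $\bbE X\ge1-150\,n\,\bbE[\xi\log_+\xi]/\log L\ge1/2$. Under $\bP^H(\,\cdot\,|A)$, two independent copies of $S$ intersect with probability at most $5nL^{-1/20}e^{C_1T^2}\le L^{-1/30}$. A disjoint pair contributes at most $1$ to $\bbE X^2$, and any pair contributes at most $L^{1/30}$. So $\bbE X^2\le2$, and the Paley--Zygmund inequality gives $\bbP(X\ge1/4)\ge1/32$.

We have $Z_B\ge\bP^H(\cC=0)\ge1/2$ and $Z_B\ge e^{hn-C_1T^2}X$. Hence, if $hn\ge C_1T^2$,
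\[
\bbE\log Z_B\ge\tfrac1{32}(hn-C_1T^2)-\log4 .
\]
If $H$ is not good we use Jensen's inequality, $\bbE\log Z_B\ge-\gl(\gb)\bE^H\cC$. By \eqref{eq:varH}, this term and the grid term in \eqref{eq:fv} cost $o(1)$ per box on average. Proposition \ref{th:bc} then gives
\[
L^2\,\tf(\gb,h)\ge c\,(hn-C_1T^2)-C .
\]
The right side exceeds $1$ if $\log L=C_2h^{-1}|\log h|^2+O(1)$, with $C_2$ a large constant and $h$ small.
\end{proof}

\subsection{Proof of Lemma \ref{th:good}}

\subsubsection*{Step 1: the first two conditions}
By \eqref{eq:varH} and Markov's inequality, the first condition in \eqref{eq:good} holds with probability $1-o(1)$. So does the second one for the $O(L^{3/2})$ sites within distance $\sqrt L$ of $\partial B$. At the other sites $\Var H(x)\le\frac g2\log L+C$, so $P(H(x)\le u/5)\le L^{-5/2}$. If $H(x)>u/5$, then $\bE^H\gd_x\le CL^{-2/25}$. Thus the first two conditions hold with probability $1-o(1)$.

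\subsubsection*{Step 2: lowering the field creates many contacts}
Choose $\chi:B\to[0,1]$ equal to $1$ on $\frac12B$ and to $0$ on $\partial B$, with $\cE(\chi)\le C$. Let $\cC_t$ be the number of contacts of $\phi-t\chi$ in $\mathring B$.

Place $n^2$ disjoint boxes $b$ of side $\lfloor L/(4n)\rfloor$ in $\frac12B$. By \eqref{eq:BZ} and $\kappa<1$, the minimum of $\phi-H_b$ over $b$ is at most $-u+2\log\log L$ with probability $1-o(1)$. The field $H_b$ is Gaussian of mean $u$ and independent of $\phi-H_b$, so it is at most $u$ at the minimizer with conditional probability at least $1/2$. Hence $\min_b\phi\le T-1$ with probability at least $1/3$. By \eqref{eq:rev}, with probability at least $1/6$ this happens in at least $n^2/6$ boxes. By \eqref{eq:varH}, $\min_B\phi>1$ with probability $1-o(1)$. It follows that
\begin{equation}\label{eq:int}
P\Big(\int_0^T\cC_t\,\dd t\ge n^2/3\Big)\ge\frac17 .
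\end{equation}

\subsubsection*{Step 3: stopping at the right number of contacts}
Since $G_B\ge\frac18\mathrm{Id}$ as an operator, we can write $\phi=\phi'+\zeta$ in $\mathring B$, where the $\zeta_x$ are IID centered Gaussian variables of variance $1/8$, independent of $(H,\phi')$. Given $(H,\phi')$, the variable $\cC_t$ is a sum of independent Bernoulli variables, with mean
\[
\mu(t)=\sum_x\varphi(\phi_x'-t\chi_x),\qquad\varphi(z):=P(|z+\cN/\sqrt8|\le1).
\]
By \eqref{eq:int} and \eqref{eq:rev}, $\int_0^T\mu\ge n^2/42$ with probability at least $1/14$. With probability $1-o(1)$ we have $\mu(0)\le1$ and $\max|\phi'|\le3u$. Let $\Omega$ be the event that these three properties hold, so that $P(\Omega)\ge1/15$.

On $\Omega$ we have $\max_{[0,T]}\mu\ge4n$. Since $|\varphi'(z)|\le8(|z|+1)\varphi(z)$, we also have $|(\log\mu)'|\le C\log L$ on $[0,T]$. Hence $\mu(t)\in[2n,4n]$ on a set of length at least $c/\log L$. For these $t$, Chebyshev's inequality gives $n\le\cC_t\le5n$ with conditional probability at least $1/2$.

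By \eqref{eq:rev}, $P(\Omega\,|\,H)\ge1/30$ with probability at least $1/30$. For such $H$, Fubini's theorem gives $t\in[0,T]$ with $\bP^H(\phi-t\chi\in A)\ge c/(T\log L)$. The third condition in \eqref{eq:good} follows from \eqref{eq:CM}.\qed

\section{The two dimensional case: upper bound}\label{sec:2ub}

In this section all side lengths of boxes are large powers of two. For $r\le R$, the {\sl $r$-cells} of an $R$-box are the $(R/r)^2$ $r$-boxes which tile it.

\subsection{A criterion for the pressure}
For a sequence $U=(U_N)$ of functions of the field, define the pressure
\[
\Pi(U):=\limsup_{N\to\infty}N^{-2}\log\bE_Ne^{U_N}.
\]
It is monotone and convex, $\Pi(0)=0$, and it is not affected by changes of order $N$ in $U_N$. If $W(B)$ is a bounded function of the configuration in the $R$-box $B$, defined for all $B$ by translation, we set
\[
[W]:=R^{-2}\sum_{B\subset\gL_N}W(B).
\]
This is the average, over the $R^2$ tilings of the plane by a grid of $R$-boxes, of the sum of $W$ over the tiles contained in $\gL_N$.

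For an $R$-box $B$, let $\cC(B)$ now denote the number of contacts in $\frac12B$. The {\sl height} of $B$ is
\[
a(B):=\frac{\min_{x\in\frac12B}|H_B(x)|}{\kappa\log R}.
\]
By \eqref{eq:G2}, a box of height $a\le2$ satisfies
\begin{equation}\label{eq:first}
\bE^H\cC\le CR^{2(1-a^2)}\le CR^{4(1-a)} .
\end{equation}
The next result says that a penalty beats a reward in the whole system as soon as it does so in boxes of height at most $1+\gep$.

\begin{proposition}\label{th:crit}
Let $\gep\in(0,1)$ and let $R$ be large, depending only on $\gep$. Let $q\in(0,1]$, and let the function $W$ and the event $A$ depend on the field in an $R$-box. Assume that $0\le W\le\min(1,q\,\cC)$ and that
\begin{equation}\label{eq:crit}
\bP^H(A)\ge4\,(q+\bE^HW)\qquad\text{whenever the height is at most }1+\gep .
\end{equation}
Then $\Pi\big(\frac12[W-\ind_A]\big)\le0$.
\end{proposition}

To apply it we need three more notions.
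\begin{itemize}
\item An $R$-box $B$ is {\sl rough} if $|H_B(x)-H_B(y)|>R^{-1/2}$ for some neighbors $x,y\in\frac78B$.
\item An $\ell$-box $b$ is {\sl dense} if some square of radius $\lfloor\sqrt\ell\rfloor$ in $\mathring b$ contains at least $\ell^{3/4}$ contacts.
\item An $\ell$-box $b$ is {\sl marked} if it is dense, or if it is rough and $\mathring b$ contains a contact.
\end{itemize}

\begin{lemma}\label{th:rough}
Any $j$ distinct $R$-boxes of a tiling, contained in $\gL_N$, are all rough with $\bP_N$-probability at most $e^{-cjR}$.
\end{lemma}

\begin{lemma}\label{th:mark}
There is an absolute integer constant $C_0$ such that an $\ell$-box of height at most $2$ is marked with $\bP^H$-probability at least $\ell^{-C_0}$.
\end{lemma}

\begin{lemma}\label{th:LD}
Fix $\alpha\in(0,\frac14]$, $a'\in[0,1]$ and $\zeta>0$. Let $R$ be large and $r=R^\alpha$. Let $B$ be an $R$-box of height $a\le2$ which is not rough, and set
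\[
v:=\frac{(a-\alpha a')_+}{1-\alpha},\qquad\mu:=\min\big((R/r)^{2(1-v^2)},R^{1/2}\big).
\]
With $\bP^H$-probability at least $R^{-\zeta}\min(1,\mu)$, the number of $r$-cells $b$ with $|H_b(x_b)|\le a'\kappa\log r+1$ is at least $R^{-\zeta}\mu$, and in particular is not zero.
\end{lemma}

Proposition \ref{th:crit} and the three lemmas are proved after the main argument.

\subsection{Proof of the upper bound in Theorem \ref{th:2d}}
Fix an integer $M\ge8+C_0$, and let $\ell$ be the largest power of two such that $h\ell^{4M+26+C_0}\le1$. Set
\[
r=\ell^{M^2},\qquad R=r^4,\qquad k=\ell^{4M-12-C_0}.
\]
We prove that $\tf(\gb,h)\le2e^{-k}$ for small $h$. This suffices, since $M$ can be taken arbitrarily large.

For an $R$-box $B$, let $D$, $D^{\rm d}$ and $D^{\rm r}$ be the numbers of its marked, dense and rough $\ell$-cells. Let $D^\circ$ be the number of marked $\ell$-cells contained in $\frac12B$. Note that $D^\circ\le\cC$.

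\subsubsection*{Step 1: change of measure}
We claim that
\begin{equation}\label{eq:com}
\tf(\gb,h)\le e^{-k}+\Pi\Big(h\sum_x\gd_x-\tfrac14U_0\Big),\qquad U_0:=[D^{\rm d}\ind_{\{D^{\rm d}\ge k\}}].
\end{equation}
Let $\tilde\bbP_\phi$ be the product measure with density $\prod_x\xi_x^{\gd_x}$ with respect to $\bbP$. Put $\pi_0=\bbP(\xi>1)$ and $\pi_1=\bbE[\xi;\xi>1]>\pi_0$. Call an $\ell$-box $b$ {\sl flagged} if for some square $Q\subset\mathring b$ of radius $\lfloor\sqrt\ell\rfloor$,
\[
\sum_{x\in Q}(\ind_{\{\xi_x>1\}}-\pi_0)\ge\tfrac12(\pi_1-\pi_0)\ell^{3/4}.
\]
By Hoeffding's inequality, $\bbP(b\text{ is flagged})\le e^{-c\sqrt\ell}$, and $\tilde\bbP_\phi(b\text{ is not flagged})\le e^{-c\sqrt\ell}$ if $b$ is dense. Under both measures the boxes of a tiling are flagged independently.

Let $\Gamma(B)$ be the number of flagged $\ell$-cells of $B$ if this number is at least $k/2$, and zero otherwise. Then $\bbE\Gamma(B)\le\sum_{j\ge k/2}j(R^2e^{-c\sqrt\ell})^j\le e^{-k}$. If $D^{\rm d}(B)=j\ge k$, then
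\[
\tilde\bbE_\phi e^{-\Gamma(B)}\le e^{-j/2}+2^je^{-cj\sqrt\ell/2}\le e^{-j/4}.
\]
By independence within a tiling and H\"older's inequality over the tilings, $\tilde\bbE_\phi e^{-[\Gamma]}\le e^{-U_0/4}$. Jensen's inequality now gives \eqref{eq:com}:
\[
\bbE\log Z_N^0\le\bbE\big([\Gamma]\big)+\log\bbE\big(Z_N^0e^{-[\Gamma]}\big)\le N^2e^{-k}+\log\bE_Ne^{h\sum_x\gd_x-U_0/4}.
\]

\subsubsection*{Step 2: contacts are controlled by marks}
Apply Proposition \ref{th:crit} to $\ell$-boxes, with $\gep=1/2$, $q_1=\ell^{-C_0}/8$, $W_1(b)=q_1\gd_{x_b}$ and $A_1=\{b\text{ is marked}\}$. Condition \eqref{eq:crit} holds by Lemma \ref{th:mark}. Thus $U_1:=[W_1-\ind_{A_1}]$ satisfies $\Pi(U_1/2)\le0$.

\subsubsection*{Step 3: marks are controlled by large groups of marks}
We now apply Proposition \ref{th:crit} to $R$-boxes, with $\gep=M^{-2}$, $q_2=\ell^{-4M-23}$, $W_2=q_2\min(D^\circ,2k)$ and
\[
A_2:=\{B\text{ is rough}\}\cup\{\text{some $r$-cell of $B$ is rough}\}\cup\{D\ge2k\}.
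\]
We have to check \eqref{eq:crit}. Let the height be $a\le1+M^{-2}$, and set
\[
\tau:=\frac1M-4(1-a)\le\frac2M,\qquad\theta:=\min(1,r^{-4\tau})=\min\big(1,R^{4(1-a)}\ell^{-4M}\big)\ge\ell^{-4M-16}.
\]
By \eqref{eq:first}, $q_2+\bE^HW_2\le\ell^{-7}\theta+Cq_2\ell^{4M}\theta\le2\ell^{-7}\theta$. It is therefore enough to show that
\begin{equation}\label{eq:A2}
\bP^H(A_2)\ge\ell^{-6}\theta .
\end{equation}
We may assume that $B$ is not rough. We use Lemma \ref{th:LD} twice, choosing $\zeta$ each time so that the error factor is $\ell^{-1}$.

First take $\alpha=1/4$ and $a'=1-1/M$, so that $v=(1+\tau/3)_+$. If $\tau\le0$ then $\mu\ge1$. Otherwise $\mu=r^{-4\tau-2\tau^2/3}\ge\ell^{-3}\theta$. So with probability at least $\ell^{-4}\theta$ some $r$-cell has height at most $1-M^{-1}+M^{-2}$. Condition on the boundaries of all $r$-cells, and select such a cell. If it is rough, then $A_2$ holds.

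If it is not rough, apply the lemma to this cell with $\alpha=M^{-2}$ and $a'=0$. Now $v\le\bar v:=1-\frac{M-2}{M^2-1}$, and $2(M^2-1)(1-\bar v^2)\ge4M-10$. So $\mu\ge\ell^{4M-10}$, and with probability at least $\ell^{-1}$ at least $\ell^{4M-11}$ of the $\ell$-cells have height at most $2$. Given the boundaries of all $\ell$-cells, these are marked independently, each with probability at least $\ell^{-C_0}$. The mean number of marks is at least $\ell k$, so $D\ge2k$ with conditional probability at least $1/2$.

This proves \eqref{eq:A2}. Thus $U_2:=[W_2-\ind_{A_2}]$ satisfies $\Pi(U_2/2)\le0$.

\subsubsection*{Step 4: rough boxes}
Let
\[
U_3:=[D^{\rm r}\ind_{\{D^{\rm r}\ge k\}}],\qquad U_4:=[\ind_{\{\text{the $r$-box is rough}\}}],\qquad U_5:=[\ind_{\{\text{the $R$-box is rough}\}}].
\]
Each has pressure at most $e^{-k}$. Indeed, by convexity it suffices to consider a single tiling. For $U_3$ we write
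\[
\exp\big(D^{\rm r}\ind_{\{D^{\rm r}\ge k\}}\big)\le1+\sum_{|S|\ge k}e^{|S|}\ind_{\{\text{all cells in $S$ are rough}\}},
\]
where $S$ runs over sets of $\ell$-cells of the box. Multiplying over the tiles, expanding and using Lemma \ref{th:rough} gives $\Pi(U_3)\le\sum_{j\ge k}(R^2e^{1-c\ell})^j\le e^{-k}$. In the same way $\Pi(U_4)$ and $\Pi(U_5)$ are at most $e^{1-cr}\le e^{-k}$.

\subsubsection*{Step 5: conclusion}
Up to terms of order $N$ we have
\begin{gather*}
\sum_x\gd_x=\frac{\ell^2}{q_1}\big(U_1+[\ind_{A_1}]\big),\qquad
[\ind_{A_1}]=4[D^\circ]\le\frac4{q_2}\big(U_2+[\ind_{A_2}]\big)+4[D\ind_{\{D\ge2k\}}],\\
[\ind_{A_2}]\le U_4+U_5+[D\ind_{\{D\ge2k\}}],\qquad[D\ind_{\{D\ge2k\}}]\le2U_0+2U_3 .
\end{gather*}
The last inequality uses $D\le2\max(D^{\rm d},D^{\rm r})$. Hence $h\sum_x\gd_x\le\sum_{i=0}^5t_iU_i+O(N)$, with coefficients
\[
0\le t_i\le\frac{16h\ell^2}{q_1q_2}=128\,h\,\ell^{4M+25+C_0}\le\frac1{10}.
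\]
Since $U_0\ge0$, the pressure in \eqref{eq:com} is at most $\Pi(\sum_{i=1}^5t_iU_i)$. By convexity this is at most $\sum_{i=1}^52t_i\,\Pi(U_i/2)\le e^{-k}$. Therefore $\tf(\gb,h)\le2e^{-k}$.\qed

\subsection{Proof of Proposition \ref{th:crit}}
Constants in this proof depend only on $\gep$.

\subsubsection*{Step 1: a supersolution}
Let $\gamma=\kappa/g=\sqrt{8\pi}$, so that $g\gamma^2/2=2$. Set
\[
v_0=(1+\gep/3)\gamma,\qquad\rho=\frac{12}{\gep\gamma}\ge1,\qquad w(v)=\rho(|v|-v_0)_+ .
\]
Let $\mathsf p_t$ be the centered Gaussian density of variance $t$, and define
\[
f_t^+(z):=\mathsf p_t(z)\sinh w(z/t),\qquad f_t^-(z):=\mathsf p_t(z)\,w(z/t).
\]
For $t\ge\rho$ we have
\begin{equation}\label{eq:small}
0\le f_t^-\le f_t^+\le e^{-v_0^2t/2}.
\end{equation}
Let $t<t'$, $\tau=1/t-1/t'$ and $0<a_+e^{\rho^2\tau/2}\le a_-$. We claim that if $Z$ is Gaussian with mean $z$ and variance $t'-t$, then
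\begin{equation}\label{eq:super}
E\big[a_+f_t^+(Z)-a_-f_t^-(Z)\big]\le a_+e^{\rho^2\tau/2}f_{t'}^+(z)-a_-f_{t'}^-(z).
\end{equation}
Completing the square shows that $E[\mathsf p_t(Z)F(Z/t)]=\mathsf p_{t'}(z)\,EF(z/t'+\sqrt\tau\cN)$ for any $F$ of exponential growth. Consider
\[
\Theta(y,v):=a_+e^{\rho^2y/2}\sinh w(v)-a_-w(v),\qquad y\in[0,\tau].
\]
It solves $\partial_y\Theta=\frac12\partial_v^2\Theta$ for $|v|\ne v_0$. At $v=\pm v_0$ the derivative $\partial_v\Theta$ jumps by $\rho(a_+e^{\rho^2y/2}-a_-)\le0$. By the It\^o--Tanaka formula, $E\Theta(0,v+\sqrt\tau\cN)\le\Theta(\tau,v)$, and \eqref{eq:super} follows.

\subsubsection*{Step 2: nested tilings}
Let $R_0=R$, and let $R_{j+1}$ be the smallest power of two which is at least $R_j^{1+\gep/6}$. Fix $J$, and consider nested tilings by $R_j$-boxes for $0\le j\le J$. Call a box of level $0$ {\sl inner} if, for each $1\le j\le J$, its ancestor of level $j-1$ does not meet the boundary of its ancestor of level $j$. The proportion $\varrho$ of inner boxes is at least $1-\sum_j4R_{j-1}/R_j\ge1/2$.

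Let $V$ be the sum of $W-\ind_A$ over the inner boxes. The average of $V$ over the $R_J^2$ translates of the construction is $\varrho[W-\ind_A]+O(N)$. By convexity it suffices to prove that $\Pi(V)\le R_J^{-2}$ for each translate, and then to let $J\to\infty$.

Let $I$ be the union of the sets $\frac12b$ over the inner boxes $b$. For $y\in I$, let $B$ be the box of level $j$ containing $y$, and put $H_j(y)=H_B(y)$ and $t_j(y)=G_B(y,y)$. By \eqref{eq:G2} and the definition of inner boxes,
\[
t_j(y)\ge g(1+\gep/6)^{-2}\log R_{j+1}-C .
\]
By \eqref{eq:small}, $f^\pm_{t_j(y)}\le CR_{j+1}^{-2-2c}$ for some $c>0$. Set $\gep_j=R_{j+1}^{-c}$ and
\[
a_+^j(y):=\exp\Big(\frac{\rho^2}2\Big(\frac1{t_0(y)}-\frac1{t_j(y)}\Big)\Big)\prod_{i<j}(1+\gep_i),\qquad a_-^j:=3\prod_{i<j}(1-\gep_i).
\]
For large $R$ we have $a_+^j(y)\le2\le a_-^j$ for every $j$. For a box $B$ of level $j$ or $j+1$ define
\[
X_j^\pm(B):=16e^{v_0}q\sum_{y\in I\cap B}a_\pm^j\,f^\pm_{t_j(y)}\big(H_j(y)\big).
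\]
For large $R$ we then have, for every configuration,
\begin{equation}\label{eq:X}
X_j^+(B)+X_j^-(B)\le q\gep_j .
\end{equation}

\subsubsection*{Step 3: induction on the scale}
Let $V(B)$ be the part of $V$ which comes from the boxes inside $B$. We claim that for every box $B$ of level $j$ and every boundary condition,
\begin{equation}\label{eq:ind}
\log\bE^He^{V(B)}\le X_j^+(B)-X_j^-(B).
\end{equation}
For $j=J$ the right side is at most $1$, so the Markov property gives $\Pi(V)\le R_J^{-2}$, as required.

Let $j=0$. We may assume that $B$ is inner. Since $e^{W-\ind_A}\le1+2W-\frac12\ind_A$, the left side of \eqref{eq:ind} is at most $2\bE^HW-\frac12\bP^H(A)$. If the height is at most $1+\gep$, this is at most $-2q$ by \eqref{eq:crit}, and \eqref{eq:ind} follows from \eqref{eq:X}.

If the height is larger, take $y\in\frac12B$, $z=H_0(y)$ and $t=t_0(y)$. Then $|z|/t\ge(1+2\gep/3)\gamma$, so $w:=w(z/t)\ge4$ and $\sinh w-3w\ge e^w/4$. Therefore
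\[
\bE^H\gd_y\le2\mathsf p_t(z)e^{|z|/t}\le2e^{v_0}\mathsf p_t(z)e^w\le8e^{v_0}\big(f_t^+(z)-3f_t^-(z)\big).
\]
Summing over $y$ and using $W\le q\,\cC$ gives \eqref{eq:ind}.

Now assume \eqref{eq:ind} at level $j$, and let $B$ have level $j+1$. Write $X^\pm=X_j^\pm(B)$. Condition on the boundaries of the $R_j$-cells of $B$. The induction hypothesis, \eqref{eq:X} and the inequality $e^x\le1+x+x^2$ for $|x|\le1$ give
\[
\log\bE^He^{V(B)}\le\log\bE^He^{X^+-X^-}\le\bE^H\big[(1+\gep_j)X^+-(1-\gep_j)X^-\big].
\]
Under $\bP^H$ the variable $H_j(y)$ is Gaussian, with mean $H_{j+1}(y)$ and variance $t_{j+1}(y)-t_j(y)$. Applying \eqref{eq:super} at each $y$ bounds the right side by $X_{j+1}^+(B)-X_{j+1}^-(B)$.\qed

\subsection{Proof of Lemmas \ref{th:rough}, \ref{th:mark} and \ref{th:LD}}

\begin{proof}[Proof of Lemma \ref{th:rough}]
Let $\cE_B$ be the part of $\cE$ carried by the edges which meet $\mathring B$. These edge sets are disjoint for the boxes of a tiling. Discrete derivatives of $H_B$ are harmonic away from $\partial B$. For an edge $e$ of $\frac78B$, the mean value inequality and the Dirichlet principle therefore give
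\[
|\nabla_eH_B|^2\le CR^{-2}\cE_B(H_B)\le CR^{-2}\cE_B(\phi).
\]
Choose such an oriented edge $e_i$ in each of the $j$ boxes. The linear form $\mathcal L(\phi)=\sum_i\nabla_{e_i}H_{B_i}$ satisfies $\mathcal L(\phi)^2\le CjR^{-2}\cE(\phi)$ for every $\phi$. Its variance under $\bP_N$ is $\sup_\phi\mathcal L(\phi)^2/\cE(\phi)\le CjR^{-2}$. Hence $\bP_N(\mathcal L\ge jR^{-1/2})\le e^{-cjR}$. We conclude by a union bound over the at most $(CR^2)^j$ choices of edges.
\end{proof}

\begin{proof}[Proof of Lemma \ref{th:mark}]
Take $y\in\frac12b$ with $|H(y)|\le2\kappa\log\ell$. By \eqref{eq:G2}, $\bE^H\gd_y\ge\ell^{-9}$, which settles the case where $b$ is rough.

Otherwise $|H-H(y)|\le2$ on the square $Q$ of radius $\lfloor\sqrt\ell\rfloor$ centered at $y$. Logarithmic interpolation gives a function $\chi$ equal to $1$ on $Q$ and to $0$ outside $\mathring b$, with $\cE(\chi)\le C/\log\ell$. For the field $\phi-H(y)\chi$, each site of $Q$ is a contact with probability at least $c/\sqrt{\log\ell}$. By \eqref{eq:rev}, $b$ is dense for this field with probability at least $c/(2\sqrt{\log\ell})$. Since $\cE(H(y)\chi)\le C\log\ell$, the result follows from \eqref{eq:CM}.
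\end{proof}

\begin{proof}[Proof of Lemma \ref{th:LD}]
Suppose first that $H$ vanishes or changes sign in $\frac34B$. Since $B$ is not rough, $|H|\le3$ on a square of radius $\lfloor\sqrt R\rfloor$ in $\frac78B$. This square contains at least $cR/r^2\ge cR^{1/2}$ centers of $r$-cells. For each of them $H_b(x_b)$ is Gaussian, with mean $H(x_b)$ and variance $g\log(R/r)+O(1)$. So $|H_b(x_b)|\le1$ with probability at least $c/\sqrt{\log R}$, and we conclude by \eqref{eq:rev}.

By symmetry we may now assume that $H>0$ on $\frac34B$. Take $y\in\frac12B$ with $H(y)=a\kappa\log R$. By the Harnack inequality and the gradient estimate for harmonic functions, $|H-H(y)|\le1$ on the square $Q$ of radius $R/(\log R)^2$ centered at $y$. We use a second moment argument with finitely many scales, as in the study of high points of the field \cite{BDG,Dav}.

Fix an integer $J>4/\zeta$. For $0\le i\le J$, let $R_i$ be the largest power of two not exceeding $R(r/R)^{i/J}$. If $x$ is the center of an $r$-cell, let $B^i(x)$ be the $R_i$-cell containing it, and put $S_i(x)=H_{B^i(x)}(x)$. Let $\mathcal D$ be the set of such centers $x\in Q$ which lie in $\frac12B^i(x)$ for all $1\le i\le J$. Then $|\mathcal D|=(R/r)^2R^{o(1)}$. For $x\in\mathcal D$ the increments $S_i(x)-S_{i-1}(x)$ are independent centered Gaussian variables of variance $\frac gJ\log(R/r)+O(1)$.

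Let $z_0,\dots,z_J$ be the arithmetic progression from $z_0=H(y)$ to $z_J=\min(z_0,a'\kappa\log r)$. Then $z_0-z_J=v\kappa\log(R/r)$. Define
\[
F_x:=\{|S_i(x)-z_i|\le1\text{ for all }1\le i\le J\},\qquad X:=\sum_{x\in\mathcal D}\ind_{F_x},\qquad\bar\mu:=(R/r)^{2(1-v^2)}.
\]
Every cell counted by $X$ has the required property. Each of the $J$ steps has conditional probability $(R/r)^{-2v^2/J}R^{o(1)}$, so $\bE^HX=\bar\mu R^{o(1)}$.

Let $x\ne x'$, and let $i\ge1$ be the first index with $B^i(x)\ne B^i(x')$. The last $J-i$ increments at $x'$ are independent of $F_x$, so
\[
\bP^H(F_x\cap F_{x'})\le\bP^H(F_x)\,(R/r)^{-2v^2(J-i)/J}R^{o(1)} .
\]
Given $x$ and $i$ there are at most $(R/r)^{2(J-i+1)/J}$ such $x'$. Hence
\[
\bE^HX^2\le R^{2/J+o(1)}\max(1,\bar\mu)\,\bE^HX .
\]
By the Paley--Zygmund inequality, $X\ge\frac12\bE^HX$ with probability at least $R^{-2/J-o(1)}\min(1,\bar\mu)$. All error terms are uniform in $H$, and $\bar\mu\ge\mu$, so the lemma is proved.
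\end{proof}

\end{document}
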